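\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Rb}{\mathrm{Rb}}
\newcommand{\Cs}{\mathrm{Cs}}

\begin{document}

\title{Complete State-Insensitive Trapping of Cold $^{133}$Cs-$^{87}$Rb Mixtures with a Single Polychromatic Beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one laser beam can trap Caesium and Rubidium at the same depth while leaving the D$_1$ and D$_2$ lines of both species unshifted, for every hyperfine and Zeeman sublevel. The beam is linearly polarized and contains five wavelengths, near 830, 881, 933, 1490 and 1978 nm. Earlier bichromatic schemes for this mixture apply to the D$_2$ lines only, leave the excited sublevels split, and are at least twice as deep for Caesium as for Rubidium. If only the two D$_2$ lines are to be unshifted, three wavelengths suffice. We prove that two do not, for any choice between 800 and 3400 nm that avoids the resonances.
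\end{abstract}

\section{Introduction}

Cold samples containing two atomic species are the starting point for heteronuclear molecules and for quantum processors in which different elements play different roles. Caesium and Rubidium are a common pair in both applications \cite{takekoshi,anand}. The atoms are usually held in an optical dipole trap, and are cooled and detected on their D$_1$ and D$_2$ lines.

The trapping light displaces these lines by an amount comparable to the trap depth. The displacement depends on the position of the atom and, for a $P_{3/2}$ state, on its sublevel. At a magic wavelength two chosen states are shifted equally \cite{katori,ye}, as demonstrated for Caesium near 935 nm \cite{mckeever}. More freedom is gained by adding a second laser, an approach developed for Rubidium in \cite{griffin,arora10,hilton} and for Caesium in \cite{metbulutCs}. In particular, Arora \emph{et al.} \cite{arora10} found wavelength pairs for which the conditions for all the Rubidium $5P_{3/2}$ sublevels nearly coincide.

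Other work has addressed the sublevel dependence directly. The tensor shift can be suppressed by choosing the angle between the polarization and the quantization axis \cite{singh}, provided that the magnetic field is strong enough to define that axis. Balancing the tensor shifts of two wavelengths against each other has been proposed for molecules \cite{gorshkov} and for Strontium \cite{segura}, and we use the same idea below. Conditions that are magic for several transitions of a single species have been calculated for Caesium \cite{bhowmik} and realized in Dysprosium \cite{sekhar}. For two species, wavelengths are known that match the ground-state oscillation frequencies \cite{safronova06}, or that are magic for a microwave transition of one atom and a clock transition of the other \cite{morrison}.

The closest work to ours is that of Metbulut and Renzoni \cite{metbulut}, who identified six wavelength pairs that are magic for the closed D$_2$ transitions of Caesium and Rubidium together. Their excited Zeeman sublevels remain split, so the cancellation cannot hold for all of them at once. Their Caesium trap is 2 to 2.8 times deeper than the Rubidium one, and they report that no combination with equal depths could be found. The D$_1$ lines are not treated.

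In this work we remove all three restrictions. We give a beam in which the 96 sublevels of the ground, $P_{1/2}$ and $P_{3/2}$ states of $^{133}$Cs and $^{87}$Rb experience the same potential, with no need for a bias field. We also determine the smallest number of near-infrared wavelengths that removes all the D$_2$ shifts of both species, which is three. The results follow from the standard second-order expression for the light shift and from published atomic data. Every input is tabulated, so that the numbers can be checked by direct substitution.

\section{Complete magic combinations for the Cs-Rb mixture}

We consider a paraxial beam with components of vacuum wavelength $\lambda_k$ and intensity $w_kI(\mathbf r)$. As in \cite{metbulut}, all components have the same profile and the same linear polarization $\mathbf e$. Their beat notes lie in the terahertz range and average out, so the light shifts add. Writing $\av{f}=\sum_kw_kf(\lambda_k)$, the shift operators of the $S_{1/2}$, $P_{1/2}$ and $P_{3/2}$ states are \cite{arora07,lekien}
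\begin{equation}
-\frac{I}{2\epsilon_0c}\av{\alpha_S},\qquad
-\frac{I}{2\epsilon_0c}\av{\alpha_P},\qquad
-\frac{I}{2\epsilon_0c}\Big[\av{\alpha_0}+\av{\alpha_2}\Big((\mathbf e\cdot\mathbf J)^2-\tfrac54\Big)\Big].
\label{shift}
\end{equation}
Here $\alpha_S$, $\alpha_P$ and $\alpha_0$ are the scalar polarizabilities of the three states, and $\alpha_2$ is the tensor polarizability of $P_{3/2}$. Hyperfine splittings are neglected in the energy denominators; the resulting error is estimated in Section~\ref{var}.

We call a trap \emph{completely} state-insensitive for a line if the shift operator is one multiple of the identity on both of its states. Such an operator commutes with the hyperfine and Zeeman Hamiltonians. It therefore changes no transition frequency and mixes no sublevels, whatever the magnetic field. By (\ref{shift}), the conditions are
\begin{equation}
\text{D}_2:\quad\av{\alpha_0}=\av{\alpha_S},\quad\av{\alpha_2}=0;
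\qquad\qquad
\text{D}_1:\quad\av{\alpha_P}=\av{\alpha_S}.
\label{cond}
\end{equation}
Imposing (\ref{cond}) on both species, together with $\av{\alpha_S}_\Cs=\av{\alpha_S}_\Rb$, gives seven equations.

The polarizabilities are evaluated, in atomic units (a.u.), from the sums over states
\begin{equation}
\alpha_{S,P,0}(\lambda)=\alpha_c+\sum_ja_jL_j,\qquad
\alpha_2(\lambda)=\sum_jb_jL_j,\qquad
L_j=\frac{\lambda^2}{\lambda^2-\lambda_j^2},
\label{model}
\end{equation}
which include the counter-rotating terms. A transition with wavelength $\lambda_j$, signed energy $\Delta E_j$ and reduced matrix element $d_j$ has $a_j=2d_j^2/[3(2J+1)\Delta E_j]$. The ratio $b_j/a_j$ is $-1$, $4/5$ and $-1/5$ for coupling to $S_{1/2}$, $D_{3/2}$ and $D_{5/2}$ respectively \cite{arora07}. Three narrow $D$ doublets are treated as single lines, with $b_j/a_j=-1/10$.

The data are listed in Table~\ref{data}. For each excited state, $\alpha_c$ is the core polarizability and the higher levels are represented by one effective line at 525 nm. Its strength reproduces the measured static polarizabilities compiled in Table II of \cite{arora07}. The exception is Rubidium $5P_{3/2}$, where it reproduces the contribution of these levels at 790 nm given in Table I of the same paper. For the ground states, $\alpha_c$ is fixed by the static values 318.6 and 401.0 a.u. \cite{derevianko,amini}.

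As a check, (\ref{model}) places the scalar magic wavelength of the Caesium D$_2$ line at 934.9 nm, against 935.2 nm in \cite{lekien}. For Rubidium at 1576 nm it gives $\alpha_0-\alpha_2=1.521\times10^4$ a.u., against $1.519\times10^4$ a.u. in \cite{arora10}.

\begin{table}[ht]
\centering\footnotesize
\caption{Atomic data entering (\ref{model}). Wavelengths are in nm \cite{nist} and all other entries in a.u. The Rubidium matrix elements are from \cite{arora07}. Those of Caesium are from \cite{toh} ($6S$), \cite{arora07} ($5D$), \cite{safronova04} ($8S$) and \cite{safronova16} ($7S$, $6D$, $7D$).}
\label{data}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrrrr@{\qquad}lrrrr}
\toprule
Level & $\lambda_j$ & $d_j$ & $a_j$ & $b_j$ & Level & $\lambda_j$ & $d_j$ & $a_j$ & $b_j$\\
\midrule
\multicolumn{5}{l}{Rb $5S_{1/2}$, $\alpha_c=10.6$} & \multicolumn{5}{l}{Cs $6S_{1/2}$, $\alpha_c=17.5$}\\
$5P_{1/2}$ & 794.98 & 4.231 & 104.11 & & $6P_{1/2}$ & 894.59 & 4.5057 & 132.87 &\\
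$5P_{3/2}$ & 780.24 & 5.977 & 203.92 & & $6P_{3/2}$ & 852.35 & 6.3398 & 250.63 &\\
\midrule
\multicolumn{5}{l}{Rb $5P_{1/2}$, $\alpha_c=9.1$} & \multicolumn{5}{l}{Cs $6P_{1/2}$, $\alpha_c=15.8$}\\
$5S$ & 794.98 & 4.231 & $-104.11$ & & $6S$ & 894.59 & 4.5057 & $-132.87$ &\\
$6S$ & 1323.88 & 4.146 & 166.48 & & $7S$ & 1359.20 & 4.24 & 178.76 &\\
$7S$ & 728.20 & 0.953 & 4.84 & & $8S$ & 761.10 & 1.026 & 5.86 &\\
$4D_{3/2}$ & 1475.65 & 8.051 & 699.75 & & $5D_{3/2}$ & 3011.15 & 7.016 & 1084.4 &\\
$5D_{3/2}$ & 762.10 & 1.35 & 10.16 & & $6D_{3/2}$ & 876.38 & 4.23 & 114.72 &\\
higher & 525 & & 24.4 & & $7D_{3/2}$ & 672.51 & 2.05 & 20.68 &\\
 & & & & & higher & 525 & & 41.1 &\\
\midrule
\multicolumn{5}{l}{Rb $5P_{3/2}$, $\alpha_c=9.1$} & \multicolumn{5}{l}{Cs $6P_{3/2}$, $\alpha_c=15.8$}\\
$5S$ & 780.24 & 5.977 & $-101.96$ & 101.96 & $6S$ & 852.35 & 6.3398 & $-125.31$ & 125.31\\
$6S$ & 1366.87 & 6.047 & 182.83 & $-182.83$ & $7S$ & 1469.89 & 6.48 & 225.77 & $-225.77$\\
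$7S$ & 741.02 & 1.350 & 4.94 & $-4.94$ & $8S$ & 794.61 & 1.462 & 6.21 & $-6.21$\\
$4D$ & 1529.36 & 3.633, 10.899 & 738.37 & $-73.837$ & $5D_{3/2}$ & 3614.09 & 3.166 & 132.5 & 106.0\\
$5D$ & 775.99 & 0.665, 1.983 & 12.42 & $-1.242$ & $5D_{5/2}$ & 3490.97 & 9.59 & 1174.4 & $-234.88$\\
higher & 525 & & 27.7 & $-6.6$ & $6D_{3/2}$ & 921.11 & 2.09 & 14.72 & 11.776\\
 & & & & & $6D_{5/2}$ & 917.48 & 6.13 & 126.11 & $-25.222$\\
 & & & & & $7D$ & 697.64 & 0.976, 2.89 & 23.74 & $-2.374$\\
 & & & & & higher & 525 & & 47.0 & $-10.6$\\
\bottomrule
\end{tabular}
\end{table}

The same data show how large the remaining shifts are in the bichromatic scheme. For the pair preferred in \cite{metbulut}, 868.94 and 10600 nm with weights 0.239 and 1, we obtain $\av{\alpha_S}=727$ a.u. for Rubidium and 1462 a.u. for Caesium. This reproduces the published depth ratio of 2.01. The Caesium tensor term is $\av{\alpha_2}=558$ a.u., so the shifts of $|m_J|=1/2$ and $|m_J|=3/2$ differ by 76\% of the trap depth.

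To satisfy all seven equations we use five wavelengths, each with a definite role.
\begin{itemize}
\item Light near 933 nm lies to the red of the Caesium $6P_{3/2}$--$6D$ doublet and traps $6P_{3/2}$.
\item Light near 881 nm does the same for Caesium $6P_{1/2}$.
\item Light near 2 $\mu$m traps both excited states of Rubidium, and its tensor shifts oppose those of the first two components.
\item A weak component at 1490 nm lies between the two Rubidium $5P$--$4D$ lines. It moves $5P_{1/2}$ and $5P_{3/2}$ in opposite directions.
\item Light at 830 nm attracts Rubidium and repels Caesium, which balances the depths.
\end{itemize}
With 830 and 1490 nm held fixed, three wavelengths and four intensity ratios remain to be determined. The solution is given in Table~\ref{five}.

\begin{table}[ht]
\centering\small
\caption{Five-wavelength combination for the D$_1$ and D$_2$ lines of both species. Polarizabilities are in a.u., and the last column is their weighted sum. The powers give a depth of 1 mK for a waist of 10 $\mu$m.}
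\label{five}
\begin{tabular}{llrrrrrr}
\toprule
 & $k$ & 1 & 2 & 3 & 4 & 5 &\\
 & $\lambda_k$ (nm) & 830.00 & 881.40 & 932.66 & 1490.00 & 1978.0 &\\
 & $w_k$ & 0.2034 & 0.3288 & 1 & 0.01807 & 2.150 &\\
 & Power (mW) & 47 & 77 & 233 & 4.2 & 500 & $\av{\alpha}$\\
\midrule
Rb & $\alpha_S$ & 3024.2 & 1511.3 & 1070.7 & 437.1 & 376.3 & 2999.6\\
 & $\alpha_P$ & $-1556.4$ & $-976.5$ & $-922.4$ & 37206.5 & 1808.3 & 3000.1\\
 & $\alpha_0$ & $-1113.4$ & $-844.5$ & $-832.8$ & $-12715.8$ & 2124.4 & 3000.8\\
 & $\alpha_2$ & 969.0 & 605.5 & 515.6 & 350.1 & $-427.1$ & $-0.1$\\
\midrule
Cs & $\alpha_S$ & $-5396.2$ & $-523.1$ & 3199.8 & 597.8 & 492.3 & 2999.5\\
 & $\alpha_P$ & $-191.0$ & 14427.0 & $-818.9$ & 777.6 & $-418.4$ & 3000.3\\
 & $\alpha_0$ & 1730.0 & $-3631.8$ & 3652.8 & 8281.3 & 18.7 & 3000.4\\
 & $\alpha_2$ & $-2219.4$ & 2187.0 & 576.7 & $-8249.3$ & $-323.2$ & 0.4\\
\bottomrule
\end{tabular}
\end{table}

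The last column of Table~\ref{five} is our main result. The six scalar sums equal 3000 a.u. and the two tensor sums vanish, in each case to better than 1 a.u. Within (\ref{model}), \emph{all 64 sublevels of Caesium and all 32 sublevels of Rubidium experience the same attractive potential, to $5\times10^{-4}$ of its depth $U$}. This residual reflects the rounding of the parameters. Every component is at least 13 nm from a D line and 5 nm from any resonance in Table~\ref{data}. The total power for a 1 mK trap is 0.86 W.

The added components cause little extra heating. Let $\alpha_{\mathrm D1}$ and $\alpha_{\mathrm D2}$ be the two resonant terms of $\alpha_S$, in a.u., and let $a_0$ be the Bohr radius. The usual two-line expression for the ground-state scattering rate \cite{grimm}, including Raman scattering, can be written as
\begin{equation}
\frac{\hbar\Gamma_{\rm sc}}{U}=\frac{4}{3\av{\alpha_S}}\Big\langle\Big(\frac{2\pi a_0}{\lambda}\Big)^3\Big(3\alpha_{\mathrm D1}^2+\tfrac32\alpha_{\mathrm D2}^2\Big)\Big\rangle .
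\label{scat}
\end{equation}
Per mK of depth, Table~\ref{five} gives 140 s$^{-1}$ for Caesium and 13 s$^{-1}$ for Rubidium. The corresponding rates for the preferred pair of \cite{metbulut} are 129 and 9 s$^{-1}$.

If only the D$_2$ lines matter and the depths may differ, the two shortest wavelengths can be dropped. Table~\ref{three} gives a three-wavelength beam that satisfies the D$_2$ conditions of both species to $3\times10^{-4}$ of the respective depths. Its depth ratio is 2.48, and its scattering rates per mK are 24 s$^{-1}$ for Caesium and 6 s$^{-1}$ for Rubidium.

\begin{table}[ht]
\centering\small
\caption{Three-wavelength combination for the D$_2$ lines of both species.}
\label{three}
\begin{tabular}{llrrrr}
\toprule
 & $\lambda_k$ (nm) & 933.24 & 1490.00 & 1938.0 &\\
 & $w_k$ & 1 & 0.02057 & 1.155 & $\av{\alpha}$\\
\midrule
Rb & $\alpha_S$ & 1067.5 & 437.1 & 379.1 & 1514.4\\
 & $\alpha_0$ & $-833.2$ & $-12715.8$ & 2258.9 & 1514.3\\
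 & $\alpha_2$ & 515.1 & 350.1 & $-452.2$ & 0.0\\
\midrule
Cs & $\alpha_S$ & 3166.8 & 597.8 & 497.1 & 3753.3\\
 & $\alpha_0$ & 3488.6 & 8281.3 & 82.4 & 3754.1\\
 & $\alpha_2$ & 578.0 & $-8249.3$ & $-353.3$ & 0.3\\
\bottomrule
\end{tabular}
\end{table}

\section{Minimum number of wavelengths}

We now show that the number of components in Table~\ref{three} cannot be reduced. Consider wavelengths between 800 and 3400 nm that are at least 2 nm from every resonance in Table~\ref{data}. Within (\ref{model}), \emph{no beam with one or two such wavelengths is completely state-insensitive for the D$_2$ lines of both species, whatever the intensities and polarizations of its components.}

The polarizations are dealt with first. Take the quantization axis along the beam. For any transverse polarization, the diagonal elements of the $P_{3/2}$ polarizability, averaged over $\pm m_J$, are $\alpha_0+\alpha_2/2$ for $|m_J|=1/2$ and $\alpha_0-\alpha_2/2$ for $|m_J|=3/2$ \cite{lekien}. The same average for the ground state is $\alpha_S$. The D$_2$ conditions in (\ref{cond}) are therefore necessary for all polarizations.

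Define $\Delta=\alpha_S-\alpha_0-\alpha_2$ for each species, and
\begin{equation}
Y=\Delta_\Cs-4\alpha_{2,\Cs},\qquad X=\alpha_{2,\Cs}-0.34\,\Delta_\Rb .
\end{equation}
The conditions imply $\av{\Delta_\Rb}=\av{\Delta_\Cs}=\av{Y}=\av{X}=0$. Since the weights are positive, none of these four functions can have the same strict sign at both wavelengths.

We label each $L_j$ by its rounded resonance wavelength and use three properties, all immediate from (\ref{model}).
\begin{itemize}
\item $L_j$ is negative for $\lambda<\lambda_j$, exceeds 1 for $\lambda>\lambda_j$, and decreases with $\lambda$ in both ranges.
\item If $\lambda_i<\lambda_j$ lie on the same side of $\lambda$, then $L_i<L_j$.
\item If $\lambda_i<\lambda_j<\lambda$, then $L_i/L_j$ increases with $\lambda$.
\end{itemize}

\emph{Step 1.} Table~\ref{data} gives
\[
\Delta_\Rb=104.11L_{795.0}+203.92L_{780}-664.53L_{1529}-11.18L_{776}-21.1L_{525}+1.5 .
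\]
Below 1529.36 nm we have $L_{1529}<0$, and the first term exceeds the two negative terms together, so $\Delta_\Rb>0$. Above 1529.36 nm, $L_{1529}$ is the largest of the $L_j$ that appear, and its coefficient exceeds the sum of the positive ones, so $\Delta_\Rb<0$. One wavelength is thus excluded. A pair must consist of a short wavelength $\lambda_s\le1527.36$ nm and a long wavelength $\lambda_l\ge1531.36$ nm.

\emph{Step 2.} For Caesium,
\begin{align*}
\Delta_\Cs&=Q-238.5L_{3614}-939.5L_{3491}-21.37L_{698}-36.4L_{525}+1.7,\\
Q&=132.87L_{895}+250.63L_{852}-26.50L_{921}-100.89L_{917}.
\end{align*}
Between 945 and 3400 nm, $Q/L_{895}$ increases from the value 34.8, so $Q>34$. The next two terms together exceed 91 and the following two exceed $-100$, these bounds being set at 945 nm. Hence $\Delta_\Cs>0$ on the whole interval. As the interval contains $\lambda_l$, we must have $\lambda_s<945$ nm.

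\emph{Step 3.} The $D_{5/2}$ resonances cancel in $Y$, which reads
\begin{align*}
Y={}&132.87L_{895}-250.61L_{852}+903.08L_{1470}+24.84L_{794.6}\\
&-662.5L_{3614}-73.6L_{921}-11.87L_{698}+6.0L_{525}+1.7 .
\end{align*}
At $\lambda_l$ we have $L_{3614}<0$, and the $L_{1470}$ term exceeds the three negative terms together, so $Y>0$. Between 800 and 850.35 nm we have $L_{852}<L_{895}<0$, so the first two terms exceed $117|L_{852}|>860$. There the third term exceeds $-455$, the $L_{794.6}$ term outweighs the $L_{698}$ term, and the others are positive. Again $Y>0$. The short wavelength must therefore lie between 854.35 and 915.48 nm or between 923.11 and 945 nm.

\emph{Step 4.} Write $X=X_1+\dots+X_5$, with
\begin{align*}
X_1&=225.77(L_{1529}-L_{1470})+0.17L_{1529},\\
X_2&=125.31L_{852}-35.40L_{795.0}-69.33L_{780},\\
X_3&=106.0L_{3614}-234.88L_{3491},\\
X_4&=11.776L_{921}-25.222L_{917},\\
X_5&=3.80L_{776}-6.21L_{794.6}-2.374L_{698}-3.43L_{525}-0.51 .
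\end{align*}
Table~\ref{bounds} lists lower bounds on the two remaining intervals for $\lambda_s$ and on the interval for $\lambda_l$. They are obtained as follows.

\begin{table}[ht]
\centering\small
\caption{Lower bounds, in a.u., on the five parts of $X$.}
\label{bounds}
\begin{tabular}{lrrrrrr}
\toprule
Interval (nm) & $X_1$ & $X_2$ & $X_3$ & $X_4$ & $X_5$ & Sum\\
\midrule
854.35--915.48 & 0 & 259 & 0 & 0 & $-46$ & 213\\
923.11--945 & 17 & 333 & 8 & $-328$ & $-24$ & 6\\
1531.36--3400 & 0 & 20 & 28 & $-21$ & $-13$ & 14\\
\bottomrule
\end{tabular}
\end{table}

On the third interval both terms of $X_1$ are positive. On the first two, $L_{1529}-L_{1470}$ increases with $\lambda$, from 0.056 and 0.078 respectively, while $0.17|L_{1529}|<0.11$.

For $X_5$, and for $X_2$ on the first interval, we take each term at its less favourable endpoint. On the second interval $X_2/L_{852}$ and $L_{852}$ are positive and decreasing, so $X_2$ is smallest at 945 nm. On the third, $X_2>20L_{852}$. On all three, $X_3>128.88|L_{3614}|$.

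On the first interval $X_4>0$, because $L_{917}<L_{921}<0$. On the third, $X_4>-13.45L_{917}$ with $L_{917}<1.561$. On the second, put $y=\lambda^2-921.11^2$, $\delta=921.11^2-917.48^2$, $p=11.776\times921.11^2$ and $q=25.222\times917.48^2$. The Cauchy--Schwarz inequality gives $p/y+(\sqrt q-\sqrt p)^2/\delta\ge q/(y+\delta)$, and so
\[
X_4=-13.446+\frac py-\frac q{y+\delta}\ \ge\ -13.446-\frac{(\sqrt q-\sqrt p)^2}{\delta}\ >\ -328 .
\]

Thus $X>0$ at both $\lambda_s$ and $\lambda_l$, which contradicts $\av X=0$ and completes the proof. The bounds are conservative: Table~\ref{five} gives $X=105$ and 126 a.u. at 932.66 and 1978 nm. The argument does not cover wavelengths outside the stated range, and we do not claim that five is the minimum for the full set of seven conditions.

There is also a general upper bound. For $N$ different alkali elements, \emph{any} prescribed values of the $4N$ sums $\av{\alpha_S},\av{\alpha_P},\av{\alpha_0},\av{\alpha_2}$ can be obtained with at most $4N$ wavelengths. This includes complete state-insensitive trapping with arbitrary depth ratios.

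To see this, select four resonances of each element, assumed not to coincide with any other: the D$_1$ line, an upward $P_{1/2}$--$S$ line, an upward $P_{3/2}$--$S$ line and a $P_{3/2}$--$D_{5/2}$ line. Their residues in $(\alpha_S,\alpha_P,\alpha_0,\alpha_2)$ are proportional to $(1,-1,0,0)$, $(0,1,0,0)$, $(0,0,1,-1)$ and $(0,0,1,-1/5)$. Over all the elements these form a basis $\mathbf e_i$ of $\mathbb R^{4N}$.

Close enough to resonance $i$, on its two sides, the polarizability vector is a positive multiple of $\pm\mathbf e_i+\mathbf r$, where the components of $\mathbf r$ in this basis have moduli summing to less than 1. Any nonzero linear form is then negative on one of these $8N$ vectors, as is seen by choosing the $i$ for which its coefficient has the largest modulus. Their nonnegative combinations therefore fill $\mathbb R^{4N}$, and by Carath\'eodory's theorem $4N$ of them suffice for any target. This construction gives no lower limit on the detunings, which is why the explicit solutions above are needed in practice.

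\section{Sensitivity to experimental parameters and atomic data}
\label{var}

We first examine errors in the laser settings of Table~\ref{five}. If each intensity has a relative error of at most $\varepsilon$, a line with differential polarizability $\delta\alpha$ moves by at most $\varepsilon U\av{|\delta\alpha|}/\av{\alpha_S}$. The largest coefficient is that of the Caesium D$_1$ line, and gives $4.0\,\varepsilon U$. For $U=k_B\times1$ mK and $\varepsilon=0.1\%$ this is 83 kHz, less than 2\% of the natural linewidth.

For the wavelengths, we collect the seven conditions in a vector $\av{\mathbf F}$. The components of $\mathbf F$ are $\alpha_P-\alpha_S$, $\alpha_0-\alpha_S$ and $\alpha_2$ for Rubidium, the same three for Caesium, and $\alpha_{S,\Cs}-\alpha_{S,\Rb}$. Using $dL_j/d\lambda=-2L_j(L_j-1)/\lambda$ we find, in a.u./nm,
\begin{equation}
\begin{aligned}
\mathbf F'(\lambda_2)&=(16.5,\ 14.8,\ -3.09,\ -1186,\ 481,\ -57.0,\ -455),\\
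\mathbf F'(\lambda_3)&=(5.17,\ 4.85,\ -0.83,\ 81.5,\ -237,\ 2.02,\ -52.0),\\
\mathbf F'(\lambda_5)&=(-2.162,\ -2.997,\ 0.579,\ -1.655,\ -1.447,\ 0.701,\ -0.045).
\end{aligned}
\label{deriv}
\end{equation}
The most critical of the three is $\lambda_2$, for which a drift of 0.01 nm produces a shift of $1.3\times10^{-3}U$.

Next we ask whether the solution survives a change in the atomic data. The Jacobian of $\av{\mathbf F}$ has the four columns $\mathbf F(\lambda_k)$ with $k=1,2,4,5$, read from Table~\ref{five}, and the three columns $w_k\mathbf F'(\lambda_k)$ from (\ref{deriv}). It is invertible, and its inverse is given in Table~\ref{inverse}. By the implicit function theorem, a sufficiently small change in the data moves the solution without destroying it. Table~\ref{inverse} also converts measured residual shifts into corrections to the lasers. Its last row shows how to adjust the depth ratio while keeping all the lines unshifted.

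The combination of Table~\ref{three} is stable in the same sense. Once the intensities are eliminated with the Rubidium conditions, the derivatives of the Caesium scalar and tensor conditions with respect to the shortest and longest wavelengths are $(-214,-3.0)$ and $(1.9,0.97)$ a.u./nm, which are linearly independent.

\begin{table}[ht]
\centering\small
\caption{First-order corrections to the settings of Table~\ref{five} that remove an error of $+30$ a.u., or 1\% of the depth, in one condition while leaving the other six unchanged.}
\label{inverse}
\begin{tabular}{lrrrrrrr}
\toprule
 & \multicolumn{4}{c}{$\delta w_k/w_k$ (\%)} & \multicolumn{3}{c}{$\delta\lambda_k$ (nm)}\\
Condition & $k=1$ & 2 & 4 & 5 & $k=2$ & 3 & 5\\
\midrule
Rb $\alpha_P-\alpha_S$ & 1.38 & $-0.24$ & $-3.48$ & 0.90 & $-0.103$ & $-0.096$ & 4.87\\
Rb $\alpha_0-\alpha_S$ & 2.49 & 1.25 & 2.64 & 3.22 & $-0.171$ & $-0.366$ & 17.31\\
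Rb $\alpha_2$ & 13.68 & 7.73 & $-0.48$ & 20.04 & $-0.901$ & $-2.111$ & 87.65\\
Cs $\alpha_P-\alpha_S$ & $-0.30$ & $-0.28$ & $-0.18$ & $-0.09$ & 0.039 & 0.018 & 0.31\\
Cs $\alpha_0-\alpha_S$ & $-0.12$ & $-0.30$ & $-0.13$ & $-0.06$ & $-0.015$ & 0.120 & 0.27\\
Cs $\alpha_2$ & 2.67 & $-3.02$ & 0.27 & $-0.33$ & $-0.237$ & 0.177 & $-1.94$\\
$\alpha_{S,\Cs}-\alpha_{S,\Rb}$ & 0.35 & 0.78 & 0.25 & 0.21 & 0.110 & 0.056 & $-0.13$\\
\bottomrule
\end{tabular}
\end{table}

The main uncertainties in the line strengths are 1.7\% for Rubidium $4D$, 1.3\% for Rubidium $6S$ and about 3\% for Caesium $6D$ \cite{arora07,safronova16}. To each effective line we assign the uncertainty quoted in \cite{arora07} for the Rubidium $5P_{3/2}$ tail at 790 nm, namely 14 a.u. (scalar) and 5 a.u. (tensor). Without retuning, these errors would leave shifts of up to about 5\% of $U$. The digits in Tables~\ref{five} and \ref{three} thus specify solutions of (\ref{model}), and an experiment will need a spectroscopic calibration.

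To first order, no single one of these errors moves $\lambda_2$ by more than 0.4 nm, $\lambda_3$ by more than 1 nm, $\lambda_5$ by more than 40 nm, or an intensity ratio by more than 9\%. The wavelength changes are less than a tenth of the distances to the nearest resonances, which are 5, 12 and 449 nm. All the intensities remain positive.

Finally, we consider the effects omitted from (\ref{shift}). The largest hyperfine correction is the differential shift of the two Caesium ground levels. Multiplying their splitting by the frequency derivative of $\av{\alpha_S}$ gives about $2\times10^{-3}U$.

Gaussian components of equal waist share a profile only in the focal plane. At a distance $z$ from it, each intensity changes by at most $(z/z_R)^2$ of its peak value, where the shortest Rayleigh length $z_R$ is 159 $\mu$m for a 10 $\mu$m waist. The resulting line shift is at most $4(z/z_R)^2U$, or $4\times10^{-3}U$ for $|z|\le5$ $\mu$m. Tight axial confinement can be provided by crossing two mutually non-interfering beams at any angle, since each is completely state-insensitive by itself. The off-axis vector shifts produced by strong focusing are not cancelled.

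In fourth order, no sum of two frequencies in Table~\ref{five} comes within 59 cm$^{-1}$ of a two-photon transition from either ground state. The nearest is Caesium $6S$--$6D_{5/2}$. We have not evaluated multiphoton processes from the excited states. The free choice of $\lambda_1$ and $\lambda_4$ can be used to move away from an accidental resonance.

\section{Conclusions}

We have shown that a single linearly polarized beam can trap Caesium and Rubidium in one common potential, shared by every sublevel of their ground, $P_{1/2}$ and $P_{3/2}$ states. Five near-infrared wavelengths achieve this with less than 1 W for a 1 mK trap, and with a scattering rate close to that of the preferred bichromatic scheme. For the two D$_2$ lines alone, three wavelengths are sufficient and, between 800 and 3400 nm, necessary. Both solutions persist under small changes in the atomic data, and for the five-wavelength beam we have given the corrections needed to calibrate it. In such a trap, cooling and probe light for both species can be used at the free-space frequencies, with no bias field.

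\end{document}
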